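\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\ii}{\mathrm{i}}
\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\begin{document}
\title[The kernel of random lozenge tilings via row operations]
{The Correlation Kernel of Random Lozenge Tilings via Row Operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A uniformly random Gelfand-Tsetlin scheme with a given top row is a
determinantal point process. Petrov expressed its correlation kernel as a
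double contour integral and based his asymptotic analysis of lozenge tilings
on this formula.

We give a short self-contained proof of the determinantal property and of the
formula, for an arbitrary top row. The number of schemes that contain
prescribed particles is a bordered Vandermonde determinant, as one sees by
subtracting adjacent rows. Clearing the border by Lagrange interpolation
produces the kernel. The argument also applies to the $q$-deformed measure,
where it gives a kernel with no $q$-hypergeometric function in it.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Lozenge tilings of a hexagon, and of a family of polygons with any number of
notches along one side, are encoded by interlacing arrays of integers with a
fixed top row (Gelfand-Tsetlin schemes). Our subject is Petrov's theorem
\cite[Theorems 1 and 5.1]{P}, which gives the correlation kernel of a
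uniformly random array of this kind. The bulk and edge limits in \cite{P} are
deduced from that formula by steepest descent, and we do not revisit those
applications. We first recall the available proofs of the formula and explain
how ours differs. Precise statements are in \S\ref{sec:model}.

\subsection{Proofs through the Eynard-Mehta theorem}

The original argument \cite[\S\S4--5]{P} writes the measure as a product of
determinants with virtual particles, and applies a version of the
Eynard-Mehta theorem \cite{EM}, \cite{BR}. The convolutions this requires
diverge for the uniform measure. A $q$-deformation is therefore treated first,
and the limit $q\uparrow1$ is extracted with the help of symmetric functions
and $q$-Stirling numbers.

Duse and Metcalfe \cite{DM}, following Metcalfe's work on the continuous model
\cite{M}, found a proof with no deformation. Johansson gives an account of it
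in \cite[\S\S2.2 and 5]{J}. One adds deterministic particles so that all rows
have the same length, encodes interlacing by determinants, and applies the
Eynard-Mehta theorem. One then computes the convolutions of the transition
functions and handles the inverse Gram matrix by Cramer's rule and finite
differences. This is the work closest to ours. In particular, the expression of
the kernel through derivatives or differences of Lagrange polynomials comes
from \cite{M}, \cite{DM}.

\subsection{Proofs through the Kasteleyn matrix}

Once the formula is known, one can instead check that it inverts the Kasteleyn
matrix of the polygon, and appeal to the theorems of Kasteleyn and Kenyon on
dimers \cite{K}. The check is carried out in \cite[\S6]{P}; see also \cite{AJM}
and the book \cite{G}. It consists of a three-term relation in the interior
together with separate arguments for the different parts of the boundary.

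\subsection{Technique}

We count directly the arrays that contain a given set of particles. The answer
is a single determinant (Proposition \ref{prop:count}), and the proof is an
induction on the number of rows made of two kinds of row subtraction. A column
operation and two residue computations then give the theorem.

Nothing is quoted from the theory of determinantal processes, dimers or
nonintersecting paths: the determinantal property comes out of the same
induction. The proof has no auxiliary particles, no product of determinants, no
limit transition and no boundary cases, and every sum in it is finite.

Several ingredients are old. With no prescribed particles, the induction is a
classical way to count Gelfand-Tsetlin schemes; compare
\cite[Proposition 2.1]{CLP} and \cite{F}. The column operation is the passage to
a Schur complement, which also underlies the linear algebra of \cite{K} and
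\cite{BR}. The three-term relation and the link between contour integrals and
Lagrange interpolation appear in \cite[\S6]{P}. What we add is the observation
that the classical induction still works when particles are prescribed,
provided that each of them is given one extra row and one extra column.

\section{Model and results}\label{sec:model}

\subsection{Interlacing arrays}

Let $t=(t_1>\dots>t_N)$ be integers. For $u\in\Z^{N-1}$ we write $u\prec t$ if
\[
  t_{j+1}<u_j\le t_j,\qquad j=1,\dots,N-1.
\]
Such a $u$ is again strictly decreasing. An \emph{array with top row $t$} is a
chain $\x^1\prec\x^2\prec\dots\prec\x^N=t$ with $\x^n\in\Z^n$. (The numbers
$\x^n_j+j$ form a Gelfand-Tsetlin scheme.) We identify the array with its set
of \emph{particles} $\X=\{(\x^n_j,n)\}\subset\Z^2$, and call $n$ the
\emph{level} of a point $(x,n)$. Let $\Pp_t$ be the uniform measure on the
finite nonempty set of arrays with top row $t$.

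\begin{definition}
A function $K$ is a \emph{correlation kernel} of a random array $\X$ if
\[
  \Pp(S\subset\X)=\det[K(p;p')]_{p,p'\in S}
\]
for every finite set $S\subset\Z\times\{1,\dots,N-1\}$.
\end{definition}

\subsection{The correlation kernel}

Put $(a)_d=a(a+1)\cdots(a+d-1)$, with $(a)_0=1$.

\begin{maintheorem}[Petrov]\label{thm:K}
For every top row $t$, the measure $\Pp_t$ has the correlation kernel given,
for $x_1,x_2\in\Z$, $1\le n_1\le N$ and $1\le n_2\le N-1$, by
\begin{equation}\label{K}
\begin{split}
  &K(x_1,n_1;x_2,n_2)=
  -1_{n_2<n_1}1_{x_2\le x_1}\frac{(x_1-x_2+1)_{n_1-n_2-1}}{(n_1-n_2-1)!}\\
  &\quad+\frac{(N-n_1)!}{(N-n_2-1)!}\,\frac1{(2\pi\ii)^2}
  \oint\!\!\oint\frac{dz\,dw}{w-z}\,
  \frac{(z-x_2+1)_{N-n_2-1}}{(w-x_1)_{N-n_1+1}}
  \prod_{r=1}^N\frac{w-t_r}{z-t_r}.
\end{split}
\end{equation}
The contours are disjoint and positively oriented. The $z$ contour surrounds
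the points $t_j\ge x_2$ and none of the other $t_j$. The $w$ contour surrounds
the $z$ contour and the points $x_1,x_1-1,\dots,x_1-(N-n_1)$.
\end{maintheorem}

This is \cite[Theorem 5.1]{P}, where $t_j=\nu_j-j$. We prove it in
\S\S\ref{sec:count}--\ref{sec:kernel}.

\begin{remark}[Tilings of polygons]
The polygons of \cite{P} are described by half-integers
$A_1<B_1<\dots<A_k<B_k$ with $\sum_i(B_i-A_i)=N$. The point process attached
there to a uniformly random tiling is $\Pp_t$, where $t$ lists the integers in
the intervals $(A_i,B_i)$. For this top row
\[
  \prod_{r=1}^N\frac{w-t_r}{z-t_r}
  =\prod_{i=1}^k\frac{(A_i+\frac12-w)_{B_i-A_i}}{(A_i+\frac12-z)_{B_i-A_i}},
\]
so Theorem \ref{thm:K} becomes \cite[Theorem 1]{P}.
\end{remark}

\subsection{The $q$-deformation}

For $0<q<1$, give an array the weight $\prod_{n<N}\prod_j q^{-\x^n_j}$, and let
${}_q\Pp_t$ be the probability measure proportional to this weight. This is the
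measure $q^{-\mathsf{vol}}$ of \cite[\S3.3]{P}. Set
\[
  (q;q)_d=\prod_{l=1}^d(1-q^l),\qquad
  H_d(z;a)=\prod_{l=1}^d\frac{z-aq^l}{1-q^l}\qquad(d\ge0),
\]
and $H_d=0$ for $d<0$.

\begin{maintheorem}\label{thm:q}
For every top row $t$, the measure ${}_q\Pp_t$ has the correlation kernel
\begin{equation}\label{qK}
\begin{split}
  &{}_qK(x_1,n_1;x_2,n_2)=
  -1_{x_2\le x_1}\,q^{-x_2}H_{n_1-n_2-1}(q^{-x_1};q^{-x_2})\\
  &\quad+\frac{(q;q)_{N-n_1}}{(2\pi\ii)^2}
  \oint\!\!\oint\frac{dz\,dw}{w-z}\,
  \frac{q^{-x_2}H_{N-n_2-1}(z;q^{-x_2})}{\prod_{l=0}^{N-n_1}(w-q^{l-x_1})}
  \prod_{r=1}^N\frac{w-q^{-t_r}}{z-q^{-t_r}}.
\end{split}
\end{equation}
Both contours are positively oriented. The $z$ contour surrounds the points
$q^{-t_j}$ with $t_j\ge x_2$ and none of the other $q^{-t_j}$. The $w$ contour
is a circle enclosing the $z$ contour and the points $q^{l-x_1}$,
$0\le l\le N-n_1$.
\end{maintheorem}

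The kernel found for this measure in \cite[Theorem 4.1]{P} has a ${}_2\phi_1$
series under the integral, whereas the integrand of \eqref{qK} is a product.
(Related integrals for the law of a single row are in \cite{P2}.) Theorem
\ref{thm:q} is a by-product and plays no part in the proof of Theorem
\ref{thm:K}. It is proved in \S\ref{sec:q}.

\section{Counting arrays with prescribed particles}\label{sec:count}

\subsection{Pascal's rule}

Write $\nabla f(x)=f(x)-f(x-1)$. On functions of $(x,n)$, the operator $\nabla$
acts in $x$. Let $h_d(x)=(x+1)_d/d!=\binom{x+d}{d}$ for $d\ge0$, and $h_d=0$
for $d<0$. These polynomials satisfy
\begin{equation}\label{pascal}
  \nabla h_d=h_{d-1},\qquad h_d(0)=1_{d\ge0}\qquad(d\in\Z).
\end{equation}
For $i\ge1$ and for a point $p=(y,m)$, define functions on $\Z^2$ by
\[
  e_i(x,n)=h_{n-i}(x),\qquad g_p(x,n)=-1_{x\ge y}\,h_{n-m-1}(x-y).
\]
Thus $g_{(x_2,n_2)}(x_1,n_1)$ is the first summand in \eqref{K}.

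\begin{lemma}\label{lem:pascal}
The function $e_i$ equals $1$ on level $i$ and $0$ below it. The function $g_p$
equals $0$ on the level of $p$ and below it. Moreover,
\begin{equation}\label{rule}
  \nabla e_i(x,n)=e_i(x,n-1),\qquad
  \nabla g_p(x,n)=g_p(x,n-1)-1_{(x,n-1)=p}.
\end{equation}
\end{lemma}

\begin{proof}
Everything is immediate from the definitions and \eqref{pascal}, except for the
last identity at $x=y$. There it reads $-1_{d\ge0}=-1_{d\ge1}-1_{d=0}$, where
$d=n-m-1$.
\end{proof}

\subsection{The bordered determinant}

For a finite set $S\subset\Z\times\{1,\dots,N-1\}$, let $Z(t;S)$ be the number
of arrays with top row $t$ that contain $S$. Form the matrix
\[
  M(t;S)=\begin{pmatrix}
    e_i(t_j,N)&g_{p'}(t_j,N)\\[2pt]
    e_i(p)&g_{p'}(p)
  \end{pmatrix},\qquad 1\le i,j\le N,\quad p,p'\in S.
\]
Its rows correspond to the points $(t_j,N)$ and $p$, its columns correspond to
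the functions $e_i$ and $g_{p'}$, and each entry is the value of a function at a
point. Rows and columns are both labelled by $\{1,\dots,N\}\sqcup S$, in the
same order. If a row or a column has $1$ on the diagonal and $0$ elsewhere, we
may \emph{delete its label}, that is, remove both the row and the column with
this label. The determinant does not change.

\begin{proposition}\label{prop:count}
We have $Z(t;S)=\det M(t;S)$.
\end{proposition}

\begin{proof}
We use induction on $N$. For $N=1$ the set $S$ is empty and both sides are $1$.
Let $N\ge2$, and let $T$ be the part of $S$ on level $N-1$. For $u\prec t$ put
$\hat u=\{(u_j,N-1):1\le j\le N-1\}$. Sorting the arrays by their row $N-1$
gives
\begin{equation}\label{rec}
  Z(t;S)=\sum_{u\prec t,\ T\subset\hat u}Z(u;S\setminus T).
\end{equation}
It suffices to show that $\det M$ obeys the same recursion.

\textbf{1.} (Removing the top row.) For $j=1,\dots,N-1$ in turn, subtract row
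$j+1$ of $M(t;S)$ from row $j$. Since $e_N$ is $1$ on level $N$ and $0$ on $S$,
column $N$ now has $1$ on the diagonal and $0$ elsewhere. Delete the label $N$.
The entry of row $j$ in the column of a function $f$ has become
\[
  f(t_j,N)-f(t_{j+1},N)=\sum_{t_{j+1}<u_j\le t_j}\nabla f(u_j,N).
\]
By linearity in the rows $1,\dots,N-1$,
\[
  \det M(t;S)=\sum_{u\prec t}\det M_u,
\]
where $M_u$ has entries $\nabla f(u_j,N)$ in row $j$ and $f(p)$ in row $p$. By
\eqref{rule}, $M_u$ is the table of values of $e_1,\dots,e_{N-1}$ and $g_p$
($p\in S$) at the points of $\hat u$ and the points of $S$, up to the following
\emph{corrections}: whenever $(u_j,N-1)=p\in T$, the entry in row $j$ and column
$p$ is decreased by $1$.

\textbf{2.} (Removing $T$.) Suppose that some $p\in T$ is not in $\hat u$. Then
column $p$ has no correction, and $g_p$ vanishes on all levels up to $N-1$. So
this column is zero, and $\det M_u=0$.

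Suppose instead that $T\subset\hat u$. If $p=(u_j,N-1)\in T$, then rows $j$ and
$p$ list values at the same point, so they differ only by the correction in
column $p$. After subtracting row $j$ from row $p$, the latter has $1$ on the
diagonal and $0$ elsewhere. Do this for every $p\in T$, and delete the labels in
$T$. The corrections disappear with the deleted columns, and what remains is
$M(u;S\setminus T)$.

Hence $\det M_u=1_{T\subset\hat u}\det M(u;S\setminus T)$, and $\det M$
satisfies \eqref{rec}.
\end{proof}

\begin{remark}
For $S=\varnothing$ the determinant is of Vandermonde type, and we recover
Weyl's formula $Z(t;\varnothing)=\prod_{i<j}(t_i-t_j)/(j-i)$. This evaluation is
not needed below.
\end{remark}

\subsection{Clearing the border}

\begin{corollary}\label{cor:criterion}
Suppose that, for each $p\in\Z\times\{1,\dots,N-1\}$, a function $K(\,\cdot\,;p)$
on $\Z\times\{1,\dots,N\}$ has the following two properties:
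\begin{itemize}
  \item[(i)] $K(\,\cdot\,;p)-g_p$ is a linear combination of $e_1,\dots,e_N$;
  \item[(ii)] $K(t_j,N;p)=0$ for $j=1,\dots,N$.
\end{itemize}
Then $K$ is a correlation kernel of $\Pp_t$.
\end{corollary}

\begin{proof}
By (i), replacing each $g_{p'}$ by $K(\,\cdot\,;p')$ in $M(t;S)$ does not change
the determinant. By (ii), it makes the upper right block zero. The upper left
block is $M(t;\varnothing)$, so Proposition \ref{prop:count} gives
$Z(t;S)=Z(t;\varnothing)\det[K(p;p')]_{p,p'\in S}$.
\end{proof}

\section{Correlation kernel for the uniform measure}\label{sec:kernel}

\subsection{Residues}

Fix $p=(y,m)$ with $1\le m\le N-1$. The Lagrange polynomial
\[
  L_p(w)=\sum_{j:\,t_j\ge y}h_{N-m-1}(t_j-y)\prod_{r\ne j}\frac{w-t_r}{t_j-t_r}
\]
has degree at most $N-1$, and
\begin{equation}\label{interp}
  L_p(t_j)=-g_p(t_j,N),\qquad j=1,\dots,N.
\end{equation}

\begin{lemma}\label{lem:residues}
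For $x\in\Z$ and $1\le n\le N$, the function \eqref{K} equals
\begin{equation}\label{short}
  K(x,n;p)=g_p(x,n)+\nabla^{N-n}L_p(x).
\end{equation}
\end{lemma}

\begin{proof}
Integrate first in $z$. Since $w$ lies outside the $z$ contour, the only poles
inside are the simple poles at the points $t_j\ge y$. Therefore
\[
  \frac1{2\pi\ii}\oint\frac{h_{N-m-1}(z-y)}{w-z}
  \prod_{r=1}^N\frac{w-t_r}{z-t_r}\,dz=L_p(w).
\]
Now put $d=N-n$. The residue of $d!/(w-x)_{d+1}$ at $w=x-l$ is
$(-1)^l\binom dl$ for $0\le l\le d$. So the second summand in \eqref{K} is
\[
  \frac1{2\pi\ii}\oint\frac{d!\,L_p(w)}{(w-x)_{d+1}}\,dw
  =\sum_{l=0}^d(-1)^l\binom dl L_p(x-l)=\nabla^dL_p(x).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:K}}\label{sub:proof}

We check the conditions of Corollary \ref{cor:criterion} for \eqref{short}.
Condition (ii) is \eqref{interp}. For (i), expand $L_p=\sum_{i=1}^Nc_ih_{N-i}$,
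which is possible because $h_d$ has degree exactly $d$ for $d\ge0$. Then
\eqref{pascal} gives
\[
  \nabla^{N-n}L_p(x)=\sum_{i=1}^Nc_ih_{n-i}(x)=\sum_{i=1}^Nc_ie_i(x,n).
\]
Theorem \ref{thm:K} is proved. \qed

\section{Correlation kernel for the $q$-deformed measure}\label{sec:q}

\subsection{Pascal's rule with weights}

Let $DF(z)=(F(z)-F(qz))/z$, so that the difference $\nabla$ of
$x\mapsto F(q^{-x})$ is $q^{-x}(DF)(q^{-x})$. The analogue of \eqref{pascal} is
\begin{equation}\label{qpascal}
  DH_d(\,\cdot\,;a)=H_{d-1}(\,\cdot\,;a)\quad(d\in\Z),\qquad
  H_d(a;a)=a^d\quad(d\ge0).
\end{equation}
The first identity is trivial for $d\le0$, and for $d\ge1$ it follows from
\[
  H_d(z;a)-H_d(qz;a)=H_{d-1}(z;a)\,\frac{(z-aq^d)-q^d(z-a)}{1-q^d}
  =zH_{d-1}(z;a).
\]
In this section we set, for $p=(y,m)$,
\[
  e_i(x,n)=H_{n-i}(q^{-x};0),\qquad
  g_p(x,n)=-1_{x\ge y}\,q^{-y}H_{n-m-1}(q^{-x};q^{-y}).
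\]
By \eqref{qpascal}, Lemma \ref{lem:pascal} holds for these functions, with both
right-hand sides in \eqref{rule} multiplied by $q^{-x}$. Indeed, with
$a=q^{-y}$ and $d=n-m-1$, the exceptional case $x=y$ now reads
$-1_{d\ge0}\,a^{d+1}=a(-1_{d\ge1}\,a^d-1_{d=0})$.

Let $Z(t;S)$ now be the total weight of the arrays containing $S$. The term of
\eqref{rec} indexed by $u$ acquires the factor $\prod_jq^{-u_j}$. So does
$\det M_u$, because row $j$ of $M_u$ acquires the factor $q^{-u_j}$. The proofs
of Proposition \ref{prop:count} and Corollary \ref{cor:criterion} use no property
of $e_i$ and $g_p$ beyond Lemma \ref{lem:pascal}, so both statements remain
true, with ${}_q\Pp_t$ in place of $\Pp_t$.

\subsection{Proof of Theorem \ref{thm:q}}

Let $L_p$ be the polynomial of degree at most $N-1$ with
$L_p(q^{-t_j})=-g_p(t_j,N)$ for all $j$. As in Lemma \ref{lem:residues}, the
residues in $z$ in \eqref{qK} add up to $L_p(w)$, where $p=(x_2,n_2)$. With $D$
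acting in $\xi$, induction on $d$ gives
\[
  D^d\frac1{w-\xi}=\frac{(q;q)_d}{\prod_{l=0}^d(w-q^l\xi)}.
\]
Cauchy's formula in $w$ therefore turns \eqref{qK} into
\[
  {}_qK(x,n;p)=g_p(x,n)+(D^{N-n}L_p)(q^{-x}).
\]
Condition (ii) of Corollary \ref{cor:criterion} holds by the choice of $L_p$.
Condition (i) follows as in \S\ref{sub:proof}, by expanding
$L_p=\sum_{i=1}^Nc_iH_{N-i}(\,\cdot\,;0)$ and using \eqref{qpascal}. \qed

\end{document}
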